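\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cont}[1]{\stackrel{#1}{\frown}}

\title{Freeness and finite moment criteria on the Wigner\\ and free Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourguin and Nourdin proved that two free multiple integrals with fully symmetric kernels are free exactly when their squares are uncorrelated. We decide whether a finite criterion exists for mirror-symmetric kernels, that is, for all self-adjoint multiple integrals. On both the Wigner and the free Poisson chaos, it exists if and only if both orders are at most two. As soon as one order is at least three, no finite family of moments or contraction integrals, crossing or not, distinguishes free pairs from non-free pairs. We give instead a sufficient condition involving the kernels of all powers, and show that it is necessary for nonnegative kernels and, on the Wigner chaos, when one kernel has rank one. Finally, we show that for nonnegative kernels a finite criterion exists in every order on the free Poisson chaos, although none exists on the Wigner chaos.
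\end{abstract}

\section{Introduction and background}

\subsection{Overview}

Independence of two multiple Wiener--It\^o integrals is a condition of low degree in their kernels. \"Ust\"unel and Zakai \cite{UZ} proved that it is equivalent to the vanishing of the first contraction. Rosi\'nski and Samorodnitsky \cite{RS} showed that it is also equivalent to the squares being uncorrelated, and Nourdin and Rosi\'nski \cite{NR} extended this to asymptotic independence. As in the fourth moment theorem, a single moment of order four controls all the others.

Let $M$ denote either a free Brownian motion $S$ or a centered free Poisson measure $\hat N$ on $\R_+$, and let $I_p(f)$ be the multiple integral of order $p$ with respect to $M$. Definitions are given in Section~\ref{sec2}. We write $\Cov(X,Y)=\varphi(XY)-\varphi(X)\varphi(Y)$. The following free counterpart of the results above is known.

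\begin{theorem}[Bourguin and Nourdin \cite{BN}]\label{thmBN}
Let $f$ and $g$ be real, fully symmetric kernels of orders $p,q\geq1$, and put $F=I_p(f)$, $G=I_q(g)$. The following assertions are equivalent:
\begin{enumerate}
\item[(i)] $F$ and $G$ are free;
\item[(ii)] $\Cov(F^2,G^2)=0$;
\item[(iii)] $f\cont{1}g=0$ if $M=S$, and $f\star_1^0g=0$ if $M=\hat N$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the classical setting, symmetrizing a kernel does not change its integral. In the free setting it does, so full symmetry is a real restriction. The integral $I_p(f)$ is self-adjoint if and only if $f$ is \emph{mirror symmetric}, meaning that $f(t_1,\dots,t_p)=\overline{f(t_p,\dots,t_1)}$. The fourth moment theorems of \cite{KNPS,BP,Bo} are all stated for mirror-symmetric kernels. See \cite{CL} for recent quantitative results in which the two notions lead to different bounds.
\end{remark}

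Bourguin and Nourdin also gave an example in the third Wigner chaos showing that Theorem~\ref{thmBN} fails for mirror-symmetric kernels. For such kernels they obtained a sufficient condition, namely that the first contraction vanishes after any permutation of the variables. This condition is not necessary: if $s_1,s_2$ are free semicircular elements, then $s_1s_2s_1$ is free from $s_2$, by a theorem of Nica and Speicher \cite{NS}.

This leaves open whether freeness of self-adjoint multiple integrals can be characterized by some other finite system of moments or contractions. One could try higher moments, iterated contractions, or contractions of permuted kernels. All of these are expressed by \emph{diagram integrals}, obtained by multiplying finitely many copies of the kernels, identifying variables, and integrating. The number of copies is the \emph{degree} of the diagram integral. Our main result shows that no bounded degree suffices.

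\begin{theorem}\label{main}
Let $p\geq3$, $q\geq1$ and $N\geq2$ be integers. There exist real mirror-symmetric step functions $f$ of order $p$, and $g,g'$ of order $q$, such that, both for $M=S$ and for $M=\hat N$:
\begin{enumerate}
\item[(i)] every diagram integral of degree at most $N$ has the same value for $(f,g)$ and for $(f,g')$;
\item[(ii)] $I_p(f)$ and $I_q(g)$ are free;
\item[(iii)] $I_p(f)$ and $I_q(g')$ are not free. In fact $\Cov(I_p(f)^k,I_q(g')^2)>0$ for some $k\leq 2N+6$.
\end{enumerate}
If only $M=S$ is considered, the three kernels can be chosen nonnegative.
\end{theorem}

This gives a complete list of the orders for which a finite moment criterion exists.

\begin{corollary}\label{dichotomy}
Fix $p,q\geq1$ and $M\in\{S,\hat N\}$. Let $F=I_p(f)$ and $G=I_q(g)$ range over all multiple integrals with mirror-symmetric kernels. The following assertions are equivalent:
\begin{enumerate}
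\item[(i)] $\max(p,q)\leq2$;
\item[(ii)] $F$ and $G$ are free if and only if $\Cov(F^2,G^2)=0$;
\item[(iii)] there is an integer $N$ such that $F$ and $G$ are free whenever their joint moments of order at most $N$ are those of a free pair.
\end{enumerate}
\end{corollary}

By considering constant sequences, one sees that there is no finite moment criterion for asymptotic freeness either when $\max(p,q)\geq3$.

The reason for Theorem~\ref{main} is that an inner variable of $f$ can become the first variable of a kernel of $F^k$, and that this can happen for the first time at an arbitrarily large power $k$. A condition valid in all orders should therefore take every power into account. In Section~\ref{sec2} we attach to $F$ a closed subspace $\K(F)$ of $L^2(\R_+)$, its \emph{boundary space}, spanned by the first variables of the kernels of all powers of $F$. We call two subspaces $K,K'$ of $L^2(\R_+)$ \emph{separated} if
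\[
K\perp K'\quad\text{when } M=S,
\qquad
ab=0 \text{ for all } a\in K,\ b\in K'\quad\text{when } M=\hat N.
\]

\begin{theorem}\label{criterion}
Let $F$ and $G$ be self-adjoint finite sums of multiple integrals. Consider the assertions:
\begin{enumerate}
\item[(i)] $\K(F)$ and $\K(G)$ are separated;
\item[(ii)] $F$ and $G$ are free;
\item[(iii)] $\Cov(F^k,G^l)=0$ for all $k,l\geq1$.
\end{enumerate}
Then \emph{(i)} $\Rightarrow$ \emph{(ii)} $\Rightarrow$ \emph{(iii)}. The three assertions are equivalent in each of the following cases:
\begin{enumerate}
\item[(a)] all the kernels of $F$ and $G$ are nonnegative;
\item[(b)] $M=S$, $F$ is arbitrary, and $G=I_q(h^{\otimes q})$ for some $q\geq1$ and some real unit vector $h$.
\end{enumerate}
\end{theorem}

\begin{remark}
Case (b) with $q=1$ identifies all elements of the first Wigner chaos that are free from a given $F$: they are the $I_1(h)$ with $h\perp\K(F)$. We do not prove that (ii) implies (i) for arbitrary $F$ and $G$, and we do not know whether it does. Theorem~\ref{main} and Corollary~\ref{dichotomy} do not depend on this question.
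\end{remark}

Our last result shows that the two chaoses behave differently for nonnegative kernels. For a nonnegative kernel $f$ of order $p$, let $A_j(f)\subset\R_+$ be the set on which the $j$th one-dimensional marginal of $f$ is positive, and put $A(f)=A_1(f)\cup\dots\cup A_p(f)$.

\begin{theorem}\label{poisson}
Let $M=\hat N$, and let $F=I_p(f)$ and $G=I_q(g)$ have nonnegative mirror-symmetric kernels. The following assertions are equivalent:
\begin{enumerate}
\item[(i)] $F$ and $G$ are free;
\item[(ii)] $\Cov(F^k,G^l)=0$ for all $k\leq3^p$ and $l\leq3^q$;
\item[(iii)] $A(f)\cap A(g)$ has Lebesgue measure zero.
\end{enumerate}
\end{theorem}

By the last sentence of Theorem~\ref{main}, no condition like (ii) can characterize freeness on the Wigner chaos when $\max(p,q)\geq 3$.

\subsection{Plan}

Section~\ref{sec2} recalls the product formula and defines diagram integrals and boundary spaces. The results stated above are proved in Section~\ref{sec3}. Three lemmas used in those proofs are collected in Section~\ref{sec4}.

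\section{Preliminaries}\label{sec2}

\subsection{Multiple integrals and diagrams}

We work in a tracial $W^*$-probability space $(\mathcal A,\varphi)$ and write $\|X\|_2^2=\varphi(X^*X)$. The control measure of $M$ is the Lebesgue measure. A \emph{kernel of order $n$} is a complex function in $L^2(\R_+^n)$, required to be bounded with bounded support when $M=\hat N$. Kernels of order $0$ are constants. We put $f^*(t_1,\dots,t_n)=\overline{f(t_n,\dots,t_1)}$.

For kernels $f,g$ of orders $m,n$ and $1\leq r\leq m\wedge n$, the arc and star contractions are
\begin{align*}
f\cont{r}g\,(\mathbf t,\mathbf u)
&=\int f(\mathbf t,s_r,\dots,s_1)\,g(s_1,\dots,s_r,\mathbf u)\,ds_1\cdots ds_r,\\
f\star_r^{r-1}g\,(\mathbf t,x,\mathbf u)
&=\int f(\mathbf t,x,s_{r-1},\dots,s_1)\,g(s_1,\dots,s_{r-1},x,\mathbf u)\,ds_1\cdots ds_{r-1},
\end{align*}
where $\mathbf t\in\R_+^{m-r}$ and $\mathbf u\in\R_+^{n-r}$. We also set $f\cont{0}g=f\otimes g$.

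We use the following facts, due to Biane and Speicher \cite{BS} for $M=S$ and to Bourguin and Peccati \cite{BP} for $M=\hat N$. The map $f\mapsto I_n(f)$ is linear with values in $\mathcal A$, and $I_n(f)^*=I_n(f^*)$. Integrals of different orders are orthogonal, and $\|I_n(f)\|_2=\|f\|$. Finally,
\begin{equation}\label{product}
I_m(f)I_n(g)=\sum_{r=0}^{m\wedge n}I_{m+n-2r}\bigl(f\cont{r}g\bigr)
+\varepsilon\sum_{r=1}^{m\wedge n}I_{m+n-2r+1}\bigl(f\star_r^{r-1}g\bigr),
\end{equation}
where $\varepsilon=0$ if $M=S$ and $\varepsilon=1$ if $M=\hat N$. In particular, if $X=\sum_nI_n(x_n)$ and $Y=\sum_nI_n(y_n)$ are self-adjoint finite sums, then their kernels are mirror symmetric and
\begin{equation}\label{cov}
\Cov(X,Y)=\sum_{n\geq1}\langle x_n,y_n\rangle.
\end{equation}

\begin{definition}
Let $f,g$ be real bounded kernels with bounded support. Choose $k_1,\dots,k_m\in\{f,g\}$ and a partition $\sigma$ of the variables of $k_1\otimes\dots\otimes k_m$ such that no block contains two variables of the same factor. Identify the variables within each block and integrate over $\R_+^{|\sigma|}$. The resulting number is a \emph{diagram integral of degree $m$} of the pair $(f,g)$.
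\end{definition}

The partition $\sigma$ is allowed to have crossings. Iterating \eqref{product}, as in \cite[Lemma 4.1]{Bo}, expresses a product of multiple integrals through iterated arc and star contractions. Hence each joint moment of order $m$ of $I_p(f)$ and $I_q(g)$ is a sum of diagram integrals of degree $m$. The index set of this sum does not depend on the kernels.

\subsection{Boundary spaces}

For a kernel $u$ of order $n\geq1$, consider the Hilbert--Schmidt operator
\[
T_u:L^2(\R_+^{n-1})\to L^2(\R_+),\qquad T_u\xi=\int u(\cdot,\mathbf t)\,\xi(\mathbf t)\,d\mathbf t .
\]
Let $K(u)$ be the closure of its range. This is the smallest closed subspace $K$ such that $u\in K\otimes L^2(\R_+^{n-1})$. If $u$ is mirror symmetric, then also $u\in L^2(\R_+^{n-1})\otimes\overline{K(u)}$, where the bar denotes complex conjugation.

\begin{definition}
Let $F$ be a self-adjoint finite sum of multiple integrals, and write $F^k=\sum_{n\geq0}I_n(f_{k,n})$. The \emph{boundary space} $\K(F)$ is the closed linear span of the spaces $K(f_{k,n})$, $k,n\geq1$.
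\end{definition}

Separation is preserved under taking closed linear spans. Thus $\K(F)$ and $\K(G)$ are separated if and only if $K(f_{k,m})$ and $K(g_{l,n})$ are separated for all $k,l,m,n\geq1$.

\section{Proof of the main results}\label{sec3}

\subsection{Proof of Theorem \ref{main}}

The kernel $f$ will be the sum of two long chains that differ only at their starting points. The kernels $g$ and $g'$ will sit at the far ends of these chains. A parity argument, which extends the example $s_1s_2s_1$ of \cite{NS}, keeps the end of the first chain out of $\K(F)$. On the second chain the parity is broken at the starting point, and the defect travels one step for each additional power of $F$.

\medskip\noindent\textit{Step 1: letters and words.}
To each interval $J=[j,j+1)$, $j\geq0$ an integer, attach two \emph{letters}: the indicator $\mathbf 1_J$, and the Haar function equal to $1$ on the left half of $J$, to $-1$ on the right half, and to $0$ elsewhere. The letters are orthonormal. The pointwise product of two letters is a letter if they have the same support, and is zero otherwise.

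A \emph{word} is a tensor product of letters, written by juxtaposition. The empty word is the constant $1$. We write $|\alpha|$ for the length of a word $\alpha$, and note that $\alpha^*$ is the reversed word. Words of a given length are orthonormal. Their contractions are given by
\begin{align}
\alpha\cont{r}\beta&=\alpha'\beta'
&&\text{if }\alpha=\alpha'\gamma,\ \beta=\gamma^*\beta',\ |\gamma|=r,\label{arc}\\
\alpha\star_r^{r-1}\beta&=\alpha'(x\cdot y)\beta'
&&\text{if }\alpha=\alpha'x\gamma,\ \beta=\gamma^*y\beta',\ |\gamma|=r-1,\label{star}
\end{align}
and vanish in all other cases. In \eqref{star}, $x$ and $y$ are letters and $x\cdot y$ is their pointwise product.

Suppose that the kernel of $F$ is a sum of words. By \eqref{product}, each kernel of $F^k$ is then a linear combination of words with nonnegative coefficients. We say that a word \emph{occurs} in $F^k$ if its coefficient is positive. Since there is no cancellation, we have the following rule.
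\begin{equation}\label{occurs}
\text{If $\alpha$ occurs in $F^k$, $\beta$ occurs in $F^l$ and $\alpha\cont{r}\beta\neq0$, then $\alpha\cont{r}\beta$ occurs in $F^{k+l}$.}
\end{equation}

\medskip\noindent\textit{Step 2: the kernels.}
Let $L\in\{N,N+1\}$ be even. Let $e_i,c_i,e_i',c_i'$, $0\leq i\leq L$, be Haar functions on $4(L+1)$ different intervals. Put $n_i=2$ for even $i$ and $n_i=p-2$ for odd $i$. Define words of length $n_i$ by
\[
w_i=c_i^{\otimes(n_i-1)}e_i\quad(0\leq i\leq L),\qquad
w_i'=(c_i')^{\otimes(n_i-1)}e_i'\quad(1\leq i\leq L),\qquad
w_0'=e_0'e_0'.
\]
Thus $w_0'$ is the only primed word that is not a copy of its unprimed counterpart. Set
\begin{equation}\label{deff}
f=\sum_{i=1}^L\Bigl(w_{i-1}^*w_i+w_i^*w_{i-1}+(w_{i-1}')^*w_i'+(w_i')^*w_{i-1}'\Bigr),
\qquad g=c_L^{\otimes q},\qquad g'=(c_L')^{\otimes q}.
\end{equation}
Since $n_{i-1}+n_i=p$, the kernel $f$ has order $p$. All three kernels are mirror symmetric. We say that the four words in the $i$th summand of $f$ have \emph{index} $i$. Write $F=I_p(f)$, $G=I_q(g)$ and $G'=I_q(g')$.

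\medskip\noindent\textit{Step 3: proof of \emph{(i)}.}
Fix a diagram of degree at most $N$. Call two factors adjacent if some block of the partition contains a variable of each. The integral factorizes over the connected components of this graph. A component made only of copies of $f$ has the same value for both pairs.

Consider a component containing a copy of $g$, and expand each copy of $f$ according to \eqref{deff}. The letters appearing in \eqref{deff} have disjoint supports. A term of the expansion therefore vanishes unless each block of the partition carries a single letter. In a nonzero term, adjacent factors have a letter in common.

A word of $f$ containing $c_L$ is unprimed and has index $L$. Two words of $f$ with a common letter are both primed or both unprimed, and their indices differ by at most one. The component contains at most $N-1$ copies of $f$. It follows that a nonzero term uses only unprimed words of index at least $L-(N-2)\geq2$.

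In the same way, when $g$ is replaced by $g'$, a nonzero term uses only primed words of index at least $2$. Words of index at least $2$ involve neither $w_0$ nor $w_0'$. Priming all letters is thus a bijection between the terms that remain in the two expansions. It preserves their values, because the letters involved are translates of one function. This proves (i).

\medskip\noindent\textit{Step 4: proof of \emph{(ii)}.}
Give the letters $e_0,\dots,e_L$ parity $1$, and give every other letter parity $0$, including all indicators and all primed letters. Let $\pi(\alpha)\in\mathbb Z/2\mathbb Z$ be the sum of the parities of the letters of $\alpha$. Note that $\pi(x\cdot y)=\pi(x)+\pi(y)$ whenever $x\cdot y\neq0$.

Let $J$ be the support of $c_L$. Call a word $\alpha$ \emph{good} if $\pi(\alpha)=0$ and, for every letter of $\alpha$ supported on $J$, the part of $\alpha$ strictly before that letter has parity $1$.

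Every word of $f$ is good. Indeed, an unprimed word begins and ends with a letter of parity $1$, and its other letters have parity $0$. A primed word has only letters of parity $0$, none of them supported on $J$.

Next, a nonzero contraction of two good words $\alpha,\beta$ is good. In \eqref{arc} we have $\pi(\alpha')=\pi(\gamma)=\pi(\beta')$. So $\alpha'\beta'$ has parity $0$, and each of its letters is preceded by the same parity as in $\alpha$ or $\beta$. In \eqref{star} we have
\[
\pi(\alpha')+\pi(x)=\pi(\gamma)=\pi(y)+\pi(\beta').
\]
So $\alpha'(x\cdot y)\beta'$ has parity $0$, and the letters of $\alpha'$ and $\beta'$ are again preceded by the same parities as before. If $x\cdot y$ is supported on $J$, then so is $x$, and $\pi(\alpha')=1$ because $\alpha$ is good.

By induction, every word occurring in a power of $F$ is good. A good word cannot begin with a letter supported on $J$. Hence every element of $\K(F)$ vanishes on $J$. On the other hand, all letters occurring in the powers of $G$ are supported on $J$, so every element of $\K(G)$ vanishes outside $J$. The two spaces are separated, for both choices of $M$. Lemma~\ref{sufficient} shows that $F$ and $G$ are free.

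\medskip\noindent\textit{Step 5: proof of \emph{(iii)}.}
Since
\[
\bigl((w_0')^*w_1'\bigr)\cont{p-1}\bigl((w_1')^*w_0'\bigr)=e_0'e_0'=w_0',
\]
the word $w_0'$ occurs in $F^2$. For $1\leq i\leq L$,
\[
w_{i-1}'\cont{n_{i-1}}\bigl((w_{i-1}')^*w_i'\bigr)=w_i'.
\]
By \eqref{occurs} and induction, $w_i'$ occurs in $F^{i+2}$.

As $L$ is even, $w_L'=c_L'e_L'$. The reversed word $e_L'c_L'$ also occurs in $F^{L+2}$, since this element is self-adjoint. Contracting these two words once shows that $c_L'c_L'$ occurs in $F^{2L+4}$. The same word occurs in $(G')^2$, because it equals $g'\cont{q-1}g'$. All coefficients are nonnegative, so \eqref{cov} gives
\[
\Cov\bigl(F^{2L+4},(G')^2\bigr)>0.
\]
Since $2L+4\leq2N+6$, this proves (iii).

\medskip
Finally, suppose that $M=S$. Star contractions do not appear, and the proof used only that $e_i,c_i,e_i',c_i'$ are real unit vectors with disjoint supports which are translates of one function. We may therefore take them to be indicators, keeping the parities assigned to them above. The kernels are then nonnegative. \qed

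\subsection{Proof of Corollary \ref{dichotomy}}

Assertion (ii) implies (iii) with $N=4$.

Suppose that (i) fails, say $p\geq3$, and fix $N\geq2$. By Theorem~\ref{main}, the non-free pair $(I_p(f),I_q(g'))$ has the same joint moments of order at most $N$ as the free pair $(I_p(f),I_q(g))$. So (iii) fails.

It remains to prove that (i) implies (ii). Freeness clearly gives $\Cov(F^2,G^2)=0$. Conversely, if this covariance vanishes, Lemmas~\ref{squares} and~\ref{first} show that $K(f)$ and $K(g)$ are separated. By Lemma~\ref{sufficient}, it suffices to deduce that $\K(F)$ and $\K(G)$ are separated.

Let $M=S$. If $p=1$, the kernels of $F^k$ are multiples of tensor powers of $f$. If $p=2$, regard $f$ as a self-adjoint Hilbert--Schmidt operator, and let $f^j$ denote the kernel of its $j$th power. We have
\[
f^j\cont{1}f^l=f^{j+l},\qquad f^j\cont{2}f^l=\operatorname{Tr}f^{j+l}.
\]
Hence the span of the constants and of the tensors $f^{j_1}\otimes\dots\otimes f^{j_m}$, with all $j_i\geq1$, is stable under arc contractions. In both cases $\K(F)=K(f)$. Likewise $\K(G)=K(g)$.

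Let $M=\hat N$, and let $B_f=\{x:\int|f(x,\mathbf t)|^2d\mathbf t>0\}$. Since $p\leq2$ and $f$ is mirror symmetric, $f$ vanishes almost everywhere outside $B_f^p$. The property of vanishing outside a Cartesian power of $B_f$ is preserved by all contractions. So the elements of $\K(F)$ are supported in $B_f$, and those of $\K(G)$ are supported in $B_g$. The proof of Lemma~\ref{first} shows that $B_f\cap B_g$ is a null set. \qed

\subsection{Proof of Theorem \ref{criterion}}

The implication (i) $\Rightarrow$ (ii) is Lemma~\ref{sufficient}, and (ii) $\Rightarrow$ (iii) is immediate. We assume (iii) and prove (i) in the two cases.

\medskip\noindent\textit{Case \emph{(a)}.}
Fix $k,l\geq1$ and write $X=F^k=\sum_mI_m(x_m)$ and $Y=G^l=\sum_nI_n(y_n)$. All the $x_m$ and $y_n$ are nonnegative, and so is every contraction appearing in the expansion of $XY$. For nonnegative functions, $\|\sum_i u_i\|^2\geq\sum_i\|u_i\|^2$. Keeping only the terms with $r\leq1$ in \eqref{product}, we obtain
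\[
\varphi(X^2Y^2)=\|XY\|_2^2\geq\varphi(X^2)\varphi(Y^2)
+\sum_{m,n\geq1}\Bigl(\|x_m\cont{1}y_n\|^2+\varepsilon\|x_m\star_1^0y_n\|^2\Bigr).
\]
Since $\Cov(F^{2k},G^{2l})=0$, the last sum vanishes. By Lemma~\ref{first}, $K(x_m)$ and $K(y_n)$ are separated for all $m,n\geq1$. As $k$ and $l$ are arbitrary, (i) follows.

\medskip\noindent\textit{Case \emph{(b)}.}
Put $s=I_1(h)$, and let $\nu$ be its law, the semicircle law on $[-2,2]$. By \eqref{product}, $I_j(h^{\otimes j})=U_j(s)$, where $U_j$ is the monic polynomial defined by $U_j(2\cos\theta)=\sin((j+1)\theta)/\sin\theta$. In particular $G=U_q(s)$ and $\K(G)=\C h$.

Let $\mathcal V$ be the span of $1$ and of the integrals $I_n(u)$ with $n\geq1$ and $K(u)\perp h$. For such $u$ we have $U_j(s)I_n(u)=I_{j+n}(h^{\otimes j}\otimes u)$. It follows that $U_j(s)\mathcal V$ is orthogonal to $\mathcal V$ for $j\geq1$. Expanding a polynomial $P$ in the basis $(U_j)$, we get
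\begin{equation}\label{factor}
\varphi\bigl(Z^*P(s)Y\bigr)=\varphi(Z^*Y)\int P\,d\nu,\qquad Y,Z\in\mathcal V.
\end{equation}

Fix $k\geq1$ and let $X=F^k$. We must show that $X\in\mathcal V$, and we may assume $X\neq0$. Decompose each kernel of $X$ according to the number of its leading tensor factors equal to $h$. This gives
\[
X=\sum_{j=0}^dU_j(s)X_j,\qquad X_j\in\mathcal V,\quad X_d\neq0.
\]
Define
\[
\Pi(t)=\Bigl\|\sum_{j=0}^dU_j(t)X_j\Bigr\|_2^2,\qquad t\in\R.
\]
This is a polynomial of degree $2d$ with leading coefficient $\|X_d\|_2^2>0$. By \eqref{factor}, $\varphi(X^*P(s)X)=\int P\,\Pi\,d\nu$ for every polynomial $P$.

Take $P=\psi\circ U_q$, with $\psi$ a polynomial. By traciality and (iii),
\[
\varphi(X^*\psi(G)X)=\varphi(\psi(G)F^{2k})=c\,\varphi(\psi(G)),\qquad c=\|X\|_2^2.
\]
Therefore
\begin{equation}\label{test}
\int\psi(U_q(t))\,\bigl(\Pi(t)-c\bigr)\,d\nu(t)=0.
\end{equation}
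By uniform approximation, \eqref{test} holds for every continuous $\psi$.

We have $|U_q|<q+1$ on $(-2,2)$, $U_q(2)=q+1$ and $U_q'(2)>0$. Choose $t_0<2$ close enough to $2$. Then $U_q$ is strictly increasing on $[t_0,2]$, and
\[
\{t\in[-2,2]:U_q(t)>U_q(t_0)\}=
\begin{cases}(t_0,2]&\text{if $q$ is odd},\\ [-2,-t_0)\cup(t_0,2]&\text{if $q$ is even}.\end{cases}
\]
Apply \eqref{test} to functions $\psi$ supported in $(U_q(t_0),\infty)$. On the interval $(t_0,2)$, we find that $\Pi(t)=c$ if $q$ is odd, and that $\Pi(t)+\Pi(-t)=2c$ if $q$ is even. In either case the left-hand side is a polynomial of degree exactly $2d$. Hence $d=0$ and $X\in\mathcal V$. This holds for every $k$, so $\K(F)\perp h$. \qed

\subsection{Proof of Theorem \ref{poisson}}

The implication (i) $\Rightarrow$ (ii) is clear. Under (iii), the kernels of the powers of $F$ vanish outside Cartesian powers of $A(f)$, and similarly for $G$. So $\K(F)$ and $\K(G)$ are separated, and (i) follows from Lemma~\ref{sufficient}.

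We now prove (ii) $\Rightarrow$ (iii). Say that a nonnegative kernel $u$ of order $n$ is \emph{dominated by} $F^k$ if $u\leq f_{k,n}$ almost everywhere. In that case $u^*$ is also dominated by $F^k$. By \eqref{product} and nonnegativity, any contraction of kernels dominated by $F^k$ and $F^l$ is dominated by $F^{k+l}$.

Starting from $u_1=f$, define for $1\leq j\leq p$
\[
v_j=u_j\star_{p-j+1}^{p-j}u_j^*,\qquad\text{that is,}\qquad v_j(x)=\int u_j(x,\mathbf t)^2\,d\mathbf t,
\]
and for $j<p$ define $u_{j+1}=v_j\cont{1}u_j$. The kernel $u_j$ has order $p-j+1$ and $v_j$ has order one. By induction, $u_j$ is dominated by $F^{3^{j-1}}$ and $v_j$ is dominated by $F^{2\cdot3^{j-1}}$. Moreover,
\[
u_j(t_j,\dots,t_p)=\int v_1(t_1)\cdots v_{j-1}(t_{j-1})\,f(t_1,\dots,t_p)\,dt_1\cdots dt_{j-1}.
\]

We claim that $v_j>0$ almost everywhere on $A_j(f)$. Suppose this holds for all smaller indices. The function $f$ vanishes almost everywhere on $\{t_i\notin A_i(f)\}$, so the product $v_1(t_1)\cdots v_{j-1}(t_{j-1})$ is positive almost everywhere on $\{f>0\}$. Hence $u_j$ is positive almost everywhere on the set where $\int f\,dt_1\cdots dt_{j-1}$ is positive. The claim for $j$ follows.

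Construct $\tilde v_1,\dots,\tilde v_q$ from $g$ in the same way. By \eqref{cov} and (ii), for $i\leq p$ and $j\leq q$,
\[
0=\Cov\bigl(F^{2\cdot3^{i-1}},G^{2\cdot3^{j-1}}\bigr)\geq\int v_i(x)\,\tilde v_j(x)\,dx.
\]
Thus each $A_i(f)\cap A_j(g)$ is a null set, which proves (iii). \qed

\section{Auxiliary lemmas}\label{sec4}

\begin{lemma}\label{first}
Let $u,v$ be mirror-symmetric kernels of orders $m,n\geq1$. The spaces $K(u)$ and $K(v)$ are separated if and only if $u\cont{1}v=0$ when $M=S$, and if and only if $u\star_1^0v=0$ when $M=\hat N$. In that case, for every kernel $z$ of order $l\geq0$,
\begin{equation}\label{concat}
I_{l+m}(z\otimes u)\,I_n(v)=I_{l+m+n}(z\otimes u\otimes v).
\end{equation}
\end{lemma}

\begin{proof}
Let $M=S$. By mirror symmetry, $u\cont{1}v$ is the kernel of $T_u^*T_v$, up to reversing its first $m-1$ variables. It vanishes exactly when the ranges of $T_u$ and $T_v$ are orthogonal.

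In that case $z\otimes u\in L^2(\R_+^{l+m-1})\otimes\overline{K(u)}$ and $v\in K(v)\otimes L^2(\R_+^{n-1})$. An arc contraction of index $r\geq1$ integrates the last variable of its left argument against the first variable of its right argument. It therefore vanishes on elementary tensors of these two spaces. By continuity it vanishes on the pair $(z\otimes u,v)$, and \eqref{concat} follows from \eqref{product}.

Let $M=\hat N$, and put $\rho_u(x)=\int|u(x,\mathbf t)|^2d\mathbf t$. By mirror symmetry,
\[
\|u\star_1^0v\|^2=\int\rho_u(x)\rho_v(x)\,dx.
\]
The singular value decomposition of $T_u$ gives $\rho_u=\sum_j\lambda_j|a_j|^2$, where $\lambda_j>0$ and $(a_j)$ is an orthonormal basis of $K(u)$. The same holds for $v$. Hence the following three statements are equivalent: $u\star_1^0v=0$; the set $\{\rho_u>0\}\cap\{\rho_v>0\}$ is null; the spaces $K(u)$ and $K(v)$ are separated.

When they hold, the integrand of every arc or star contraction of index $r\geq1$ of $z\otimes u$ with $v$ vanishes almost everywhere. Indeed, the last variable of $u$ is identified with the first variable of $v$. This gives \eqref{concat}.
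\end{proof}

The next argument is the one used in \cite{BN} for symmetric kernels, applied here to the kernels of all powers.

\begin{lemma}\label{sufficient}
Let $F$ and $G$ be self-adjoint finite sums of multiple integrals. If $\K(F)$ and $\K(G)$ are separated, then $F$ and $G$ are free.
\end{lemma}

\begin{proof}
A centered polynomial in $F$ is a linear combination of the integrals $I_n(f_{k,n})$ with $k,n\geq1$, and likewise for $G$. By multilinearity, it suffices to show that
\[
\varphi\bigl(I_{n_1}(u_1)\cdots I_{n_m}(u_m)\bigr)=0
\]
whenever $u_1,\dots,u_m$ are kernels of positive order taken alternately from powers of $F$ and from powers of $G$. These kernels are mirror symmetric, and $K(u_j)$ and $K(u_{j+1})$ are separated for each $j$. Repeated use of \eqref{concat} gives
\[
I_{n_1}(u_1)\cdots I_{n_m}(u_m)=I_{n_1+\dots+n_m}(u_1\otimes\dots\otimes u_m).
\]
This is an integral of positive order, so its trace is zero.
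\end{proof}

The last identity appears in \cite{BN} for symmetric kernels. As in the fourth moment computations of \cite{KNPS,BP,Bo}, it comes from the product formula and the orthogonality of different orders.

\begin{lemma}\label{squares}
Let $F=I_p(f)$ and $G=I_q(g)$, with $f,g$ mirror symmetric and $p,q\geq1$. Then
\[
\Cov(F^2,G^2)=\sum_{r=1}^{p\wedge q}\Bigl(\|f\cont{r}g\|^2+\varepsilon\|f\star_r^{r-1}g\|^2\Bigr).
\]
\end{lemma}

\begin{proof}
By traciality, $\varphi(F^2G^2)=\|FG\|_2^2$. The integrals in the expansion \eqref{product} of $FG$ have pairwise different orders, so their squared norms add. The term with $r=0$ contributes $\|f\|^2\|g\|^2=\varphi(F^2)\varphi(G^2)$.
\end{proof}

\end{document}
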